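# Trivialising thickenable presentations by splitting along spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby proved that a thickenable balanced presentation of the trivial group of length $\ell$ can be trivialised by at most $2^{2^{c\ell^2}}$ stable Andrews–Curtis moves. We give a simpler proof, which also lowers the bound to $(6\ell)^{54\ell^2}$. We split the presentation along a normal sphere and use induction. The only deep result we quote is the Poincaré conjecture.

## 1. Introduction

We use the conventions of [10]. Relators are unordered and need not be reduced. A *letter* is a generator or its inverse. The stable Andrews–Curtis moves are:

- (0) insert or delete $xx^{-1}$ in a relator, where $x$ is a letter;
- (1) invert a relator;
- (2) multiply a relator, on either side, by another relator;
- (3) conjugate a relator by a letter;
- (4) add a new generator $z$ and the relator $z$ (*stabilise*), or do the reverse.

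Let $SAC(P)$ be the least number of moves taking $P$ to $\langle x_1\mid x_1\rangle$. The *length* of $P$ is the total length of its relators. It is *balanced* if it has as many relators as generators, and *thickenable* if its presentation complex embeds piecewise-linearly in a 3-manifold. Call $P$ *good* if it is balanced, is thickenable, and presents the trivial group.

**Previous results.** The Poincaré conjecture implies that $SAC(P)$ is finite for good $P$, and Ivanov [7] asked for a bound. The best known bound is the main theorem of Lackenby [10]:
$$SAC(P)\le 2^{2^{c\ell^2}},\qquad c=2\cdot 10^6 ,$$
where $\ell$ is the length. Without thickenability, no tower of exponentials of fixed height suffices [1, 11].

**Theorem.** *If $P$ is a thickenable balanced presentation of the trivial group of length $\ell\ge1$, then*
$$SAC(P)\le(6\ell)^{54\ell^2}.$$

Since $54\ell^2\log_2(6\ell)\le162\ell^3\le2^{8\ell^2}$, this contains Lackenby's theorem, with $c=8$.

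**What is new.** Lackenby extends the presentation complex to a triangulation of $S^3$ and quotes Mijatović's bound on Pachner moves ([13], see also [9]). That bound rests on the Rubinstein–Thompson recognition theory [15, 16]. He then translates each of the four Pachner moves into an enlarged set of moves on presentations. Finally he removes the extra moves, at the cost of a second exponential.

Our proof is one induction: a small normal sphere splits a presentation with $n$ relators of length three into two presentations with fewer such relators. Sections 2 and 3 carry this out. Section 4 constructs the sphere directly, in place of the theorems of Mijatović and Rubinstein–Thompson. Beyond elementary topology and linear algebra, we use only Perelman's theorem [14] that every closed simply connected 3-manifold is $S^3$.

**Sources of ideas.** Cutting along spheres to reduce complexity is due to Matveev [12] and to Casson and Jaco–Rubinstein [8]; see also [5]. Lemma 3 is Matveev's disc replacement move. We count triangles on the two sides of a track as Dunwoody [3] and Delzant [2] do. Swapping tree edges, sliding a face over a sphere, and commuting substitutions with moves all appear in [10]. Proposition 5 is a variant of the Rubinstein–Thompson theorem. Its proof recasts Thompson's thin position argument (compare [4]) as peak reduction in the style of Whitehead [17], and ends with the extreme-ray estimate of [6].

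## 2. Counting moves

A presentation is thickenable exactly when it can be read from a 3-manifold with one 0-handle, a 1-handle for each generator and a 2-handle for each relator. We call this manifold a *thickening*. The complex of a balanced presentation of the trivial group is contractible.

For balanced $P$, let $a(P)\le\infty$ be the least number of moves (0)–(3) and stabilisations taking $P$ to a presentation whose relators are its generators. For good $P$ of length $\ell\geq1$, destabilising at the end gives
$$SAC(P)\le 2a(P)+\ell. \tag{A}$$

We say that $P$ *splits* as $P_1*P_2$ if its generators are divided into two sets and each relator uses only one set. If $P$ is good, so are $P_1$ and $P_2$: each presents the trivial group, so has at least as many relators as generators, and hence exactly as many. Clearly $a(P)\le a(P_1)+a(P_2)$.

Suppose a word $r'$ is freely equal to a product of at most $M$ conjugates $us^{\pm1}u^{-1}$ of relators $s$, in which the relator $r$ is used exactly once. Suppose also that $r'$ and all these $s$ and $u$ have length at most $M$. We call changing $r$ to $r'$ an *$M$-replacement*.

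*An $M$-replacement takes at most $9M^2$ moves.* First turn $r$ into its factor. For each other factor, turn $s$ into that factor, multiply, and restore $s$. Each factor costs at most $4M+3$ moves. The product has length at most $3M^2$, so at most $2M^2$ moves (0) turn it into $r'$.

**Lemma 1 (substitution).** *Let $Q$ be balanced with generators $y_1,\dots,y_k$. Let $W=\langle x_1,\dots,x_k\mid w_1,\dots,w_k\rangle$, where $|w_i|\le M$ and $M\ge1$. Let $Q[W]$ be the presentation on the $x_i$ obtained by writing $w_i$ for $y_i$ in the relators of $Q$. Then*
$$a(Q[W])\le M\,a(Q)+a(W).$$

*Proof.* Make the same substitution throughout a trivialisation of $Q$. Each move (0) or (3) becomes at most $M$ moves, and every other move remains one move. The new sequence ends at a stabilisation of $W$. ∎

**Lemma 2 (elimination).** *Let $P$ be good, of length at most $N$, with a relator $s$ of length at most two. Then $s$ says $y=u$, where $y$ is a generator and $u$ is empty or a letter other than $y^{\pm1}$. Delete $y$ and $s$, and write $u$ for $y$ elsewhere. The result $P'$ is good, and $a(P)\le a(P')+9N^3$.*

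*Proof.* The matrix of exponent sums of $P$ has determinant $\pm1$, which forces the form of $s$.

In a thickening, take the union of the handles of $s$ and $y$. If $u$ is empty, absorb it into the 0-handle. Otherwise it forms a single 1-handle together with the handle of $u$. This thickens $P'$.

One $N$-replacement for each other relator writes $u$ for $y$ in it. Now trivialise $P'$, and change $s$ to $y$ by a last $N$-replacement. There are at most $N$ replacements in all. ∎

Elimination lengthens no relator. So any sequence of eliminations starting from $P$ costs at most $9N^4$.

The *size* of a 2-complex $X$ is its number of edges plus the total length of its face boundaries. For a maximal tree $T$, let $P(X,T)$ be the usual presentation of $\pi_1X$: its generators are the edges outside $T$, and its relators are the face boundaries with the edges of $T$ deleted. Write $a(X,T)=a(P(X,T))$. If $X$ is contractible and lies in a 3-manifold, then $P(X,T)$ is good, because $T$ thickens to a 0-handle.

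**Lemma 3 (exchange).** *Let $X\cup E\subset S^3$ be a 2-complex of size at most $N$, where $X$ is contractible and $E$ is one further face. Modulo 2, $\partial E$ is the boundary of a unique set of faces of $X$. Remove any one of them from $X\cup E$, obtaining $X'$. Then $X'$ is contractible, and $a(X,T)\le a(X',T)+36N^2$ for every maximal tree $T$.*

*Proof.* The set exists and is unique because $X$ is contractible. For the same reason, the thickening of $X$ is bounded by a sphere. This sphere contains two discs, or *caps*, from each 2-handle. The attaching curve of $E$ misses the caps and bounds a disc $\Delta$ in the sphere. The set in question consists of the faces with exactly one cap in $\Delta$.

The meridians of the 1-handles cut $\Delta$, outside the caps, along at most $N$ arcs and circles. Follow a maximal tree in the graph dual to these. This joins the base point of $\partial\Delta$ to the base points of the caps in $\Delta$ by non-crossing paths, each meeting the meridians at most $N$ times.

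So the relator of $E$ is freely a product of conjugates of relators and their inverses, one for each cap in $\Delta$, with conjugators of length at most $N$. The removed face is used exactly once. Thus one $2N$-replacement takes $P(X,T)$ to $P(X',T)$, which is therefore also a balanced presentation of the trivial group. ∎

**Lemma 4 (subdivision).** *Let $K$ be the complex of a good presentation $P$. Subdivide its edges, then cut its polygons along non-crossing diagonals, obtaining $X$ of size at most $N$. For every maximal tree $T$ of $X$,*
$$a(P)\le 2N^2\,a(X,T)+145N^8.$$

*Proof.* We label the oriented edges of $X$ by words. On the edge $x_i$ of $K$, label the first piece $x_i$ and give the other pieces the empty label. These other pieces form a maximal tree $T_0$.

In each polygon of $K$, choose one face of $X$ as the root. A diagonal $\alpha$ cuts off a boundary path on the side away from the root. Let $u_\alpha$ be the label of that path, read from the start of $\alpha$ to its end. Label $\alpha$ by $z_\alpha u_\alpha$, where $z_\alpha$ is a new generator.

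For $e\notin T$, let $w_e$ be the label of the loop that runs from the vertex of $K$ through $T$, along $e$, and back through $T$. Then $|w_e|\le2N^2$, and $W_T=\langle x_i,z_\alpha\mid w_e\ (e\notin T)\rangle$ is balanced. All replacements below are $2N^3$-replacements, costing at most $36N^6$ moves each.

*From $P$ to $P(X,T)[W_T]$.* Stabilise by the $z_\alpha$. The boundary label of a root face is a relator of $P$ with letters $z_\beta^{\pm1}$ inserted. The label of the face just beyond $\alpha$ is $z_\alpha u_\alpha u_\alpha^{-1}$ with letters $z_\beta^{\pm1}$ inserted, for diagonals $\beta$ beyond $\alpha$. So, working outwards from the roots, one replacement per face turns the relators into these labels. The relators of $P(X,T)[W_T]$ are freely conjugate to them, by labels of paths with at most $2N$ edges. One more replacement per face therefore suffices.

*Trivialising $W_T$.* At most $N$ swaps of the form $T'=T+e-f$ change $T$ into $T_0$. An embedded path in $T'$ crosses $e$ at most once. So, in the free group, the relators of $W_{T'}$ are
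$$w'_f=w_e^{\pm1},\qquad w'_g=w_e^{\,i}\,w_g\,w_e^{\,j}\quad(g\ne f),$$
where $i,j\in\{0,\pm1\}$ depend on $g$. Each swap thus takes at most $N$ replacements. The relators of $W_{T_0}$ are the $x_i$ and the $z_\alpha u_\alpha$, so at most $N$ more replacements finish.

We have used at most $N$ stabilisations and $N^2+3N\le4N^2$ replacements. Now apply Lemma 1. ∎

## 3. The induction

Let $P$ be good, with $n\ge1$ relators, all of length three, and with no splitting into two nonempty presentations. Let $K$ be its complex and $v$ its vertex. Then $K-v$ is connected. Since $H_1(K)=0$, the link of $v$ is connected too.

A thickening of $K$ is contractible, so its boundary is a sphere. Gluing on a ball $B$ gives $S^3$, by Perelman's theorem. Now collapse the thickening back to $K$. The connected link cuts the boundary of the 0-handle into discs, and these become vertices of $\partial B$. Thus $\partial B$ is tiled by $2n$ triangles with $3n$ edges. Identifying these triangles in pairs turns $B$ into $S^3$ and $\partial B$ into $K$.

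An arc in a triangle is *normal* if it joins two different sides, and so cuts off a corner. A *normal sphere* is a sphere in $S^3-v$, transverse to $K$, that meets the triangles in normal arcs and meets $B$ in discs. Section 4 proves the following.

**Proposition 5.** *Either some edge of $\partial B$ is a loop in $\partial B$, or there is a normal sphere with at most $2n(6n)^{3n+1}$ arcs that has no arc at some corner of some triangle.*

**Proof of the Theorem.** Put $N=(6\ell)^{6\ell}$. We prove the following for $0\le n<\ell$.

> **Claim.** Let $P$ be good, of length at most $N$. If its relators have length at most three, and at most $n$ of them have length three, then $a(P)\le N^{3n+6}$.

At a cost of $9N^4$, eliminate relators until all have length three. This settles $n=0$. If fewer than $n$ relators remain, or if the presentation splits nontrivially, we are done by induction. Otherwise Proposition 5 applies.

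Suppose an edge of $\partial B$ is a loop. It bounds a disc in $B$, which gives a face $E$ of length one attached to $K$. Since $\partial E\ne0$ modulo 2, Lemma 3 exchanges a triangle for $E$, and we are again done by induction.

Otherwise let $S$ be the sphere of Proposition 5, with $m$ arcs. It is tiled by discs, and its 1-skeleton $\tau=S\cap K$ is connected. Let $X$ be $K$ subdivided along $\tau$. The faces of $X\cup S$ have total length $3n+6m$, so its size is at most
$$6n+12m\le(6n)^{3n+3}\le N.$$
Let $T$ consist of a maximal tree of $\tau$ and one edge from $v$ to $\tau$.

*Step 1: bring in the sphere.* Fix a disc $E_0$ of $S$. Use Lemma 3 to add the other discs one at a time, each time removing a face not in $S$. Such a face is always available. Otherwise the new disc and some earlier discs would form a nonzero mod 2 cycle in $S$ missing $E_0$. Call the resulting complex $X'$. This step costs at most $36N^3$.

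*Step 2: collapse it.* The arcs of $\tau$ outside $T$ are dual to a tree whose vertices are the discs of $S$. A leaf other than $E_0$ is a relator of length one in $P(X',T)$. Eliminate such leaves repeatedly, at a cost of at most $9N^4$. This deletes all the arcs of $\tau$ and all the added discs. Each remaining relator uses edges on only one side of $S$. So we obtain a good presentation $P_1*P_2$, where $P_1$ comes from the side containing $v$.

*Step 3: count.* The arcs cut each triangle of $K$ into corner triangles, rectangles and one central region. Once the arcs are deleted, the $n$ central regions have length three and all other regions have length two.

Some corner has no arc, so some central region contains $v$. Hence $P_2$ has at most $n-1$ relators of length three.

On the other hand, $P_2$ has a generator, since some edge of $K$ crosses $S$. Its relators have length exactly two or three. They cannot all have length two, or the trivial group would map onto $\mathbb Z/2$. So some central region lies on the side of $P_2$, and $P_1$ also has at most $n-1$ relators of length three.

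Induction applies to $P_1$ and $P_2$. With Lemma 4 and the initial eliminations, it gives
$$a(P)\le 9N^4+2N^2\big(36N^3+9N^4+2N^{3n+3}\big)+145N^8\le248N^{3n+5}\le N^{3n+6}.$$
This proves the Claim.

Now let $P$ be any good presentation of length $\ell$. Cut each polygon with more than three sides into triangles along diagonals. The result has size at most $6\ell$ and has at most $\ell-1$ triangles. Lemma 4 and the Claim give $a(P)\le147N^{3\ell+5}$. By (A),
$$SAC(P)\le N^{3\ell+6}\le N^{9\ell}=(6\ell)^{54\ell^2}.\qquad∎$$

## 4. Proof of Proposition 5

Assume that no edge of $\partial B$ is a loop. Let $\Gamma$ be the 1-skeleton of $K$. As usual in dimension three, we may take surfaces and isotopies to be smooth, with the triangles meeting along each edge like the pages of a book.

### Traces and chords

A *system* is a finite union $S$ of disjoint spheres in $S^3-v$. If it is transverse to $K$, it meets the triangles in arcs and circles. The union $\tau$ of the arcs is its *trace*, considered up to cell-preserving isotopy. The *weight* is $|\tau\cap\Gamma|$. The preimage of $\tau$ in $\partial B$ consists of disjoint circles, the *curves* of $\tau$.

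The curves correspond to the boundary circles of a neighbourhood of $\tau$ in $S$. This neighbourhood is planar. So capping the curves with disjoint discs in $B$ gives a system $S_\tau$, with one sphere for each component of $\tau$. Also, the complementary regions of a connected graph in a sphere are discs, which gives:

> $(*)$ If two curves are joined by a path in $S$ whose interior misses $K$, then they are equal or lie over different components of $\tau$.

Consider a subarc $\sigma$ of an edge of $\partial B$ that meets the curves exactly in its two ends. Call it a *chord* if its ends lie on the same curve (*type I*) or over different components of $\tau$ (*type II*).

Every chord has a disc $D\subset B$, with $D\cap\partial B=\sigma$, that meets some system $S$ with trace $\tau$ exactly in the rest of $\partial D$. For type I, take $S=S_\tau$. For type II, join the two spheres of $S_\tau$ by a thin tube in $B$ beside $\sigma$, and let $D$ be a thin strip between $\sigma$ and the tube.

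Pushing $S$ across $D$ gives a system $S/D$ whose weight is smaller by two. Its trace is the *reduction* $\tau/\sigma$. To obtain it, consider each side of a triangle that runs along the image of $\sigma$, and join the two arcs ending there to each other; then discard circles. Thus $\tau/\sigma$ depends only on $\tau$ and the image of $\sigma$ in $\Gamma$.

A generic isotopy of systems changes the trace only at finitely many nondegenerate tangencies with $K$.

- A tangency with a triangle changes the trace only if it is a saddle reconnecting two distinct arcs. Call this a *saddle move*. Both just before and just after it, the two arcs involved are joined by a short path in $S$ whose interior misses $K$.
- At a tangency with an edge, two points of $S\cap\Gamma$ cancel or appear. They too are joined by such a path, so by $(*)$ they bound a chord. The change is a reduction or its inverse.

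So isotopies give paths in the graph whose vertices are traces and whose edges are saddle moves and reductions. Write $\tau\sim_w\tau'$ if $\tau$ and $\tau'$ are joined in this graph through traces of weight less than $w$.

**Lemma 6.** *If traces $\tau,\tau'$ of weight $w$ differ by a saddle move, they have a common chord $\sigma$ with $\tau/\sigma\sim_w\tau'/\sigma$.*

*Proof.* A family of disjoint normal arcs in a triangle is determined by its set of endpoints. So one of the traces, say $\tau'$, has a non-normal arc in the triangle of the saddle. An innermost such arc $\alpha$ cuts off a half-disc. The two lifts of the base of this half-disc, one in each copy of the triangle, are chords of $\tau'$.

Suppose $\alpha$ is not involved in the saddle. Then either lift $\sigma$ is also a chord of $\tau$. Compress the system along any circles in the half-disc, and push it across the half-disc. All this happens away from the saddle point. So $\tau/\sigma$ and $\tau'/\sigma$ are equal or differ by a saddle move.

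Otherwise the two ends of $\alpha$ belong one to each of the two arcs of $\tau$ being reconnected. These arcs are joined by a short path on one side of the triangle. By $(*)$, the lift $\sigma$ on that side is a chord of $\tau$. The description of reductions above gives $\tau/\sigma=\tau'/\sigma$. ∎

### Existence of the sphere

Call a trace *2-normal* if its arcs are normal and no curve crosses an edge of $\partial B$ more than twice. One example is the trace $\lambda$ of a small sphere about $v$, whose curves encircle the vertices of $\partial B$. As there are no loops, each of these curves crosses each edge at most once. Since $\lambda$ is also connected, it has no chords.

**Lemma 7.** *There is a nonempty connected 2-normal trace other than $\lambda$.*

*Proof.* Suppose not. We first show that *all reductions of a given trace $\tau$ of weight $w$ are $\sim_w$-equivalent.*

Call two chords *linked* if their ends are four distinct points that alternate on one curve. Linked chords lie on opposite sides of that curve.

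Let $\sigma$ have type I, and let $\sigma'$ be any other chord not linked with it. We can choose their discs $D,D'$ for a single system $S$, so that they meet only in $\Gamma$. If $\sigma'$ has type I, join the ends of the two chords by non-crossing arcs in the capping discs, and span the resulting loops in the complementary balls. If it has type II, choose the thin tube and strip to avoid $D$. There are three possibilities for the images of $\sigma$ and $\sigma'$ in $\Gamma$.

- They are equal. Then so are the reductions.
- They are disjoint. Then pushing across both discs gives a system reached from both $S/D$ and $S/D'$ without raising the weight.
- They share one end. Move the edge instead of $S$, pushing $\sigma\cup\sigma'$ across $D\cup D'$ onto an embedded arc in $S$. Perturb this arc to cross $S$ at just one point. Sliding that point from one end to the other gives an isotopy, transverse to $\Gamma$, from $S/D$ to $S/D'$.

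In each case $\tau/\sigma\sim_w\tau/\sigma'$. We apply this according to the form of $\tau$.

*(a) Some arc is not normal.* An innermost such arc cuts off a type I chord, and this is linked with no chord. So all reductions are equivalent.

*(b) Some curve $c$ crosses an edge at least three times.* Let $p,q,r$ be successive crossings of $c$ along that edge. Then $[p,q]$ and $[q,r]$ lie on opposite sides of $c$. In each, take a minimal subarc with both ends on one curve. Any other curve crossing this subarc would cross it twice, contrary to minimality. So we obtain type I chords $\sigma$ and $\sigma'$.

Either they end on different curves, or both end on $c$ and they are $[p,q]$ and $[q,r]$. In both cases they are not linked with each other, and no chord is linked with both. So all reductions are equivalent.

*(c) The trace is 2-normal.* By our supposition it consists of $j$ parallel copies of $\lambda$. Any chord $\sigma$ then runs between two neighbouring copies. Joining the two corresponding spheres by a tube around $\sigma$ gives a system with trace $\tau/\sigma$. The new sphere bounds a copy of $D^2\times I$ that meets $\Gamma$ in vertical arcs, and it can be shrunk off these arcs one at a time. So every reduction is $\sim_w$-equivalent to $j-2$ copies of $\lambda$.

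This proves the assertion about reductions. Because our manifold is $S^3$, the small sphere about $v$ is isotopic in $S^3-v$ to a sphere inside $B$. So there is a path from $\lambda$ to the empty trace. Choose one whose maximum weight $w$ is least.

The trace $\lambda$ has no chords, so by Lemma 6 it admits no saddle move either. Thus the first step raises the weight, and both ends of the path have weight less than $w$.

Each maximal run of traces of weight $w$ in the path is entered by an inverse reduction, continues by saddle moves, and is left by a reduction. By Lemma 6 and the assertion above, the traces just before and just after the run are $\sim_w$-equivalent. So every such run can be bypassed, contradicting the choice of $w$. ∎

### Bounding the sphere

Let $\tau$ be given by Lemma 7. It has no arc at some corner. Otherwise the arcs nearest the corners would form a component equal to $\lambda$.

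Let $c_1,\dots,c_k$ be the curves of $\tau$, and take $t_i$ parallel copies of the disc capping $c_i$. These discs glue up to a closed embedded surface exactly when, for each of the $3n$ corners of $K$, its two copies in $\partial B$ carry equally many arcs. This is a system $At=0$ of $3n$ linear equations with integer coefficients. Each $c_i$ has at most $6n$ arcs, so the absolute values in each column of $A$ sum to at most $6n$. Hence every minor of $A$ has absolute value at most $(6n)^{3n}$.

The numbers of vertices, arcs and discs of the surface are linear in $t$, so its Euler characteristic $\chi$ is too. At $t=(1,\dots,1)$ the surface is $S_\tau$ and $\chi=2$. Therefore $\chi>0$ on some extreme ray of the cone $\{t\ge0: At=0\}$.

The columns of $A$ in the support of an extreme ray satisfy just one linear relation, up to scale. So there are at most $3n+1\le 4n$ of them. By Cramer's rule, the ray contains a nonzero integer point with entries at most $(6n)^{3n}$. The corresponding surface has at most
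$$\tfrac12\cdot4n\cdot(6n)^{3n}\cdot6n=2n(6n)^{3n+1}$$
arcs.

Some component has $\chi>0$. It is a sphere, since closed surfaces in $S^3$ are orientable. It is normal, and it has no arc at the corner missed by $\tau$. This proves Proposition 5, and completes the proof of the Theorem. ∎
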